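\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem*{Main}{Main Theorem}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ch}{\hat{\mathcal{C}}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{A Short Proof of the Generic Transformation for Optimal Repair in MDS Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Tang, and Tian showed that every nonbinary $(n=k+r,k)$ maximum distance separable (MDS) code can be turned into an MDS code over the same field, with $r$ times the sub-packetization level, in which $r$ prescribed nodes have optimal repair bandwidth and rebuilding access and the other $k$ nodes keep their normalized repair costs. We give a shorter proof, in which the new code is defined by the equation that repairs the prescribed nodes. Then 1) the MDS property follows from one suitably chosen base codeword, with no decoding procedure, 2) the prescribed nodes are repaired by evaluating the equation, and 3) the other nodes are repaired by multiplying it by their repair matrices. The argument covers all the coefficients and permutations allowed in the original theorems, and the systematic form needs no second construction.
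\end{abstract}

\section{Introduction}

A distributed storage system protects a file by spreading a codeword over $n$ nodes. With an $(n,k)$ MDS code, the file survives the loss of any $r=n-k$ of them. The most common event, however, is the loss of one node, and its cost is measured by the data that the other nodes must send (the \textit{repair bandwidth}) and read (the \textit{rebuilding access}). If every node holds $N$ symbols, both quantities are at least $(n-1)N/r$ \cite{Dimakis}. A repair attaining this value is called optimal, and $N$ is called the sub-packetization level.

Li, Tang, and Tian \cite{LTT} found that optimal repair can be added to an existing code, $r$ nodes at a time, at no relative cost to the other nodes. Their result, which collects \cite[Theorems 1--3]{LTT}, is the following.

\begin{Main}
Let $\C$ be a linear $(n=k+r,k)$ MDS code over $\F_q$, $q\ge3$, with sub-packetization level $N$, and choose any $r$ nodes. There is a linear $(n,k)$ MDS code $\Ch$ over $\F_q$, given explicitly in terms of $\C$, such that
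\begin{enumerate}
\item the chosen nodes have optimal repair bandwidth and optimal rebuilding access;
\item every linear repair scheme of $\C$ for one of the other $k$ nodes yields a scheme of $\Ch$ for that node with the same normalized repair bandwidth and rebuilding access;
\item the sub-packetization level is $rN$.
\end{enumerate}
\end{Main}

The original proof builds $\Ch$ through two intermediate codes and then undoes the construction separately for each property. We start from the equation that a failed node would use for its repair and take it as the definition of the code. One $2\times2$ determinant shows that the definition makes sense, and no system of equations is solved after that. For the MDS property, we replace decoding by a choice: if a nonzero file leaves $k$ nodes zero, we point to one nonzero base codeword with $k$ zero coordinates.

Section II compares this argument with earlier ones, and Section III fixes the terminology. The whole proof is in Section IV-B, which relies only on the definitions. Section IV-C extends it to all the codes of \cite{LTT}. Section V derives the two standard applications, and Section VI concludes.

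\section{Historical Notes and Relation to Existing Works}

The code studied here is a member of the family in \cite{LTT}, and only the proof is claimed as new. The pairing of blocks, the cyclic shift that accommodates unequal repair matrices, and the choice of the data to be downloaded all come from that paper. The use of several instances of one code goes back to the piggybacking framework \cite{Piggyback}.

Ye and Barg \cite{YB} and Sasidharan, Vajha, and Kumar \cite{SVK} found the same pairing independently, in parity-check form. From them we take the idea of specifying a code by relations among its stored symbols. Their constructions led to the Clay codes \cite{Clay}, where one works with the rule that any two of the four symbols attached to a pair determine the other two. Our equation \eqref{eq:def} is one of the three-term relations behind that rule. Up to signs and without the cyclic shift, it also appears in the recent work of Zhang, Xu, and Liu on cooperative repair \cite[Construction 2]{ZXL}.

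These works establish the MDS property by recovering or eliminating all the instances in a suitable order. The proof in \cite{LTT}, followed in the binary version \cite{LTH}, solves the pairs inside the connected nodes, decodes one group of instances, cancels their contribution, and decodes a second group. The proof in \cite{SVK} orders the instances by an intersection score. The proof in \cite[Section II-B]{ZXL}, for a base code of Reed--Solomon type, eliminates two groups of instances and then solves the pairs. The choice in our Theorem~\ref{thm:mds} is a minimal-counterexample form of such an ordering, and it leaves only one instance to be examined. Its first case, $l\in J$, is an observation recorded by Krishnan, Narayanan, and Kumar \cite[Section II-E]{KNK}. Table~\ref{tab:comp} lists the steps that are saved.

\begin{table*}[t]
\centering
\caption{A comparison of the steps in three proofs}\label{tab:comp}
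\begin{tabular}{|p{2.3cm}|p{2.3cm}|p{4.6cm}|p{4cm}|p{2.3cm}|}
\hline
Proof & Base code & MDS property & Inherited repair & Systematic form\\
\hline\hline
\cite[Section IV]{LTT} & any MDS code & solve pairs, decode one group of instances, cancel, decode a second group & naive repair treated separately; otherwise solve each pair again & a second construction\\
\hline
\cite[Section II-B]{ZXL} & Reed--Solomon type & eliminate one group of instances, then a second group, then solve pairs & --- & ---\\
\hline
Section IV below & any MDS code & find $k$ zeros in one instance & multiply \eqref{eq:def} by a repair matrix & change of encoder\\
\hline
\end{tabular}
\end{table*}

\section{Preliminaries}

Write $[0,m)=\{0,1,\ldots,m-1\}$, and let $1\le k<n$. An $(n,k)$ code with sub-packetization level $N$ is a $kN$-dimensional subspace of $(\F_q^N)^n$. Node $s$ stores the coordinate $\mathbf{c}_s\in\F_q^N$ of a codeword. The code is \textit{MDS} if any $k$ coordinates determine the codeword. By linearity, this means that no nonzero codeword has $k$ zero coordinates.

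A \textit{linear repair scheme} for node $i$ consists of matrices $S_{i,s}$, $s\ne i$, such that the vectors $S_{i,s}\mathbf{c}_s$ determine $\mathbf{c}_i$ for every codeword. Node $s$ sends $\beta_{i,s}$ symbols and reads $\delta_{i,s}$ symbols, where $\beta_{i,s}$ is the rank of $S_{i,s}$ and $\delta_{i,s}$ is its number of nonzero columns. The repair bandwidth is $\sum_s\beta_{i,s}$ and the rebuilding access is $\sum_s\delta_{i,s}$. They are \textit{normalized} by dividing by the file size $kN$. Zero matrices are allowed, so the \textit{naive} scheme, which downloads $k$ whole nodes, is included.

\section{A Generic Transformation Defined by Its Repair Equation}

As in \cite{LTT}, the $r$ chosen nodes are the \textit{target nodes} and the others are the \textit{remainder nodes}. We number the nodes so that remainder node $i$ is node $i$, $i\in[0,k)$, and target node $l$ is node $k+l$, $l\in[0,r)$. A file for the new code is a list of $r$ codewords of the base code $\C$, called \textit{instances},
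\[
\bigl(\f_0^{(l)},\ldots,\f_{k-1}^{(l)},\g_0^{(l)},\ldots,\g_{r-1}^{(l)}\bigr),\qquad l\in[0,r).
\]
Subscripts of $\g$ are read modulo $r$. Each node will store $r$ \textit{blocks} from $\F_q^N$. Block $j$ of remainder node $i$ is $\f_i^{(j)}$, and block $j$ of target node $l$ is denoted by $\h_l^{(j)}$. Fix $a\in\F_q\setminus\{0,1\}$.

\subsection{An Example with Three Target Nodes}

Table~\ref{tab:ex} prescribes the target blocks when $r=3$. An entry refers to no stored block except its mirror image in the diagonal, and each mirror pair has a unique solution because $a\ne1$.

\begin{table}[htbp]
\centering
\caption{The value of $\h_l^{(j)}$ for $r=3$}\label{tab:ex}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
 & Target $l=0$ & Target $l=1$ & Target $l=2$\\
\hline\hline
$j=0$ & $\g_0^{(0)}$ & $\g_1^{(1)}+a\h_0^{(1)}$ & $\g_2^{(2)}+a\h_0^{(2)}$\\
\hline
$j=1$ & $\g_1^{(0)}+\h_1^{(0)}$ & $\g_2^{(1)}$ & $\g_0^{(2)}+a\h_1^{(2)}$\\
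\hline
$j=2$ & $\g_2^{(0)}+\h_2^{(0)}$ & $\g_0^{(1)}+\h_2^{(1)}$ & $\g_1^{(2)}$\\
\hline
\end{tabular}
\end{table}

The column of target node $0$ involves only instance $0$ and the blocks $\h_1^{(0)},\h_2^{(0)}$, so block $0$ of the other nodes suffices to repair it. Mirror entries involve the same coordinate of the base code, so one repair matrix serves for both.

\subsection{The Transformation and Its Properties}

Let $\lambda_{l,j}$ be $0$, $1$, or $a$ according as $l=j$, $l<j$, or $l>j$. Define the target blocks of $\Ch$ by
\begin{equation}\label{eq:def}
\boxed{\;\h_l^{(j)}=\g_{l+j}^{(l)}+\lambda_{l,j}\,\h_j^{(l)}\;}\qquad l,j\in[0,r).
\end{equation}
For $l=j$, this gives the block outright. For $l\ne j$, the equations for $(l,j)$ and $(j,l)$ form a system in $\h_l^{(j)},\h_j^{(l)}$ with determinant $1-\lambda_{l,j}\lambda_{j,l}=1-a\ne0$. Hence \eqref{eq:def} defines a linear encoding of a file of $rkN$ symbols of $\F_q$ into $n$ nodes of $rN$ symbols each.

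\begin{Theorem}\label{thm:mds}
$\Ch$ is an $(n,k)$ MDS code.
\end{Theorem}

\begin{proof}
It suffices to rule out a nonzero file for which some $k$ nodes store only zeros. Suppose there is one, and let $J\subseteq[0,r)$ index the target nodes among these $k$ nodes. \textit{Choose a nonzero instance $l$, with $l\in J$ if possible.}

Let $j\in J$, so that $\h_j^{(l)}=\zero$. We also have $\h_l^{(j)}=\zero$. This is clear if $l\in J$. Otherwise instance $j$ is zero by the choice of $l$, and the equation for $(j,l)$ reads $\zero=\lambda_{j,l}\h_l^{(j)}$ with $\lambda_{j,l}\ne0$. Now \eqref{eq:def} gives $\g_{l+j}^{(l)}=\zero$.

Thus instance $l$ vanishes at $|J|$ distinct target coordinates, as well as at $k-|J|$ remainder coordinates. This contradicts the MDS property of $\C$.
\end{proof}

\begin{Theorem}\label{thm:target}
Target node $l$ of $\Ch$ can be repaired by reading and downloading block $l$ of every other node. Its repair bandwidth and rebuilding access are therefore $(n-1)N$, which is optimal.
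\end{Theorem}

\begin{proof}
The blocks $\f_0^{(l)},\ldots,\f_{k-1}^{(l)}$ determine instance $l$. The blocks $\h_j^{(l)}$, $j\ne l$, have been downloaded, and $\lambda_{l,l}=0$. So the right side of \eqref{eq:def} is known for every $j$.
\end{proof}

\begin{Theorem}\label{thm:rem}
Every linear repair scheme for remainder node $i$ of $\C$ yields one for $\Ch$ in which
\[
\hat\beta_{i,s}=
\begin{cases}
r\beta_{i,s}, & s\in[0,k)\setminus\{i\},\\
\sum_{t=0}^{r-1}\beta_{i,k+t}, & s\ge k,
\end{cases}
\]
and the same formula holds with $\delta$ in place of $\beta$. In particular, the normalized repair bandwidth and rebuilding access are unchanged.
\end{Theorem}

\begin{proof}
Put $T_t=S_{i,k+t}$, with the subscript of $T$ read modulo $r$. For each $j$, remainder node $s\ne i$ sends $S_{i,s}\f_s^{(j)}$, and target node $l$ sends $T_{l+j}\h_l^{(j)}$. Multiplying \eqref{eq:def} by $T_{l+j}=T_{j+l}$ gives
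\begin{equation}\label{eq:rem}
T_{l+j}\g_{l+j}^{(l)}=T_{l+j}\h_l^{(j)}-\lambda_{l,j}T_{j+l}\h_j^{(l)},
\end{equation}
whose right side is known. As $j$ varies, this supplies all the target data that the base scheme needs in instance $l$. We thus recover $\f_i^{(l)}$ for every $l$.

Each remainder helper uses its own matrix $r$ times, and each target node uses each $T_t$ once. This gives the formulas. Both totals are multiplied by $r$, as is the file size.
\end{proof}

Theorems~\ref{thm:mds}--\ref{thm:rem} prove the Main Theorem.

\begin{Remark}
The assumption $q\ge3$ serves only to provide $a$. We used $a\ne1$ to define the code and $a\ne0$ in Theorem~\ref{thm:mds}.
\end{Remark}

\subsection{Systematic Form and General Coefficients}

The three theorems are statements about the set of codewords, so they remain true under any change of encoder.

\begin{Corollary}\label{cor:sys}
Any $k$ nodes of $\Ch$ can serve as its systematic nodes, with no change in the repair schemes.
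\end{Corollary}

\begin{proof}
By Theorem~\ref{thm:mds}, restriction to these nodes is a linear bijection from $\Ch$ to $\F_q^{rkN}$. Encode with its inverse.
\end{proof}

When $r\le k$, these nodes may include all the target nodes, whose data can then be left as it was before the transformation. This is the purpose of the second construction in \cite[Section IV-C]{LTT}.

We next check that no generality has been lost by fixing the coefficients. In our notation, the code $\C_4$ of \cite{LTT} has $\h_l^{(l)}=\g_{\pi_l(l)}^{(l)}$ and
\begin{equation}\label{eq:old}
\h_l^{(j)}=\theta_{l,j}\,\g_{\pi_j(l)}^{(j)}+\eta_{j,l}\,\g_{\pi_l(j)}^{(l)},\qquad j\ne l.
\end{equation}
Here the $\pi_l$ are permutations of $[0,r)$, and the coefficients are nonzero and satisfy $\theta_{l,j}\theta_{j,l}\ne\eta_{l,j}\eta_{j,l}$. The code $\Ch$ is the case $\pi_l(j)=(l+j)\bmod r$, $\eta_{l,j}=1/(1-a)$, $\theta_{l,j}=\lambda_{l,j}/(1-a)$, so \eqref{eq:old} is also an explicit encoder for it.

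\begin{Corollary}[{\cite[Theorems 1--3]{LTT}}]
Theorems~\ref{thm:mds} and~\ref{thm:target} hold for every code \eqref{eq:old}. Remainder node $i$ keeps its normalized repair bandwidth and rebuilding access if (i) its base scheme is naive, or (ii) $S_{i,k+t}$ does not depend on $t$, or (iii) $\pi_l(j)=\pi_j(l)$ for all $l,j$.
\end{Corollary}

\begin{proof}
For $j\ne l$, now let $\lambda_{l,j}=\theta_{l,j}/\eta_{l,j}$ and $\mu_{l,j}=\eta_{j,l}-\lambda_{l,j}\theta_{j,l}$, both of which are nonzero. Let $\lambda_{l,l}=0$ and $\mu_{l,l}=1$. Substituting \eqref{eq:old} shows that
\begin{equation}\label{eq:gen}
\h_l^{(j)}=\mu_{l,j}\,\g_{\pi_l(j)}^{(l)}+\lambda_{l,j}\,\h_j^{(l)}\qquad\text{for all }l,j.
\end{equation}
The proofs of Theorems~\ref{thm:mds} and~\ref{thm:target} apply word for word, with \eqref{eq:gen} in place of \eqref{eq:def} and $\pi_l(j)$ in place of $l+j$. Under (ii) or (iii) we have $T_{\pi_l(j)}=T_{\pi_j(l)}$, so the proof of Theorem~\ref{thm:rem} applies too, with the nonzero factor $\mu_{l,j}$ on the left of \eqref{eq:rem}. Under (i), the MDS property allows naive repair again.
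\end{proof}

\section{Applications of the Transformation}

The two applications in \cite{LTT} follow as they do there. The optimal value $(n-1)N/r$ is proportional to $N$, so Theorem~\ref{thm:rem} preserves optimal bandwidth and optimal access.

\subsection{From Systematic-Node Repair to All-Node Repair}

Suppose that the systematic nodes of a nonbinary MDS code have linear repair schemes with optimal bandwidth (resp.\ access). Take the parity nodes as the target nodes. By Theorems~\ref{thm:target} and~\ref{thm:rem}, all nodes of the new code have optimal bandwidth (resp.\ access).

\subsection{From Scalar MDS Codes to Optimal Repair Codes}

Start with a nonbinary MDS code with $N=1$ and any set of $w$ nodes. Cover this set by $\lceil w/r\rceil$ sets of $r$ nodes, which may overlap, and use them in turn as target sets. A node has optimal access after a round in which it is a target, and it keeps this property in every later round. We obtain an MDS code over the same field with optimal access for all $w$ nodes and sub-packetization level $r^{\lceil w/r\rceil}$. It can be made systematic by Corollary~\ref{cor:sys}. These are the levels achieved in \cite{LTT}, where they are compared with the lower bounds of \cite{BVK}.

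\section{Concluding Remarks}

We have derived the generic transformation theorem from the single equation \eqref{eq:def}. Its right side repairs a target node, its symmetric subscript $l+j$ preserves the repair of a remainder node, and it passes the zeros of a stored codeword to one nonzero instance. The proof does not describe a decoder, and none is needed for the theorem. Since $\Ch$ is one of the codes \eqref{eq:old}, the decoder of \cite{LTT} remains available for it.

\end{document}
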